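\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Exact precision limits in many-body quantum metrology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal precision of frequency estimation with $N$ particles under a permutationally invariant many-body Hamiltonian and many-body Markovian noise. The reduced particle number (RPN) method bounds the quantum Fisher information (QFI) in such models from above by $\mathrm{const}\cdot TN^{2k^*-l^*}$, where $T$ is the probing time and $k^*$, $l^*$ are the relevant degrees of non-linearity. We prove that this exponent is attained in every model of this class, and we find the optimal QFI up to a constant factor for all probing times and noise rates. When the Hamiltonian lies in the Lindblad span we also find the exact leading coefficient. It is the value of a convex problem involving only single-particle states, and it is reached at any fixed $T$ as $N\to\infty$. The $n$-particle RPN bound exceeds it by a relative error $O(1/n)$, and this order cannot be improved. We extend the analysis to collective noise. Finally, we obtain the exact attainable QFI rate, at every atom number, for interferometry with both single- and two-body losses under the atom number superselection rule.
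\end{abstract}

\maketitle

\section{Introduction}

The potential of a noisy quantum sensor is known only when an upper bound on the quantum Fisher information (QFI) is matched by a protocol. General bounds are obtained by optimizing over representations of the sensing channel \cite{Escher,Elusive}. For Markovian noise they show that the QFI grows at most linearly with the probing time $T$ whenever the Hamiltonian lies in the so-called Lindblad span \cite{DCS,ZZPJ}. Zhou and Jiang proved that, for a fixed system and $T\to\infty$, approximate error correction attains the coefficient of this linear bound \cite{ZJ}. Later work sharpened the upper bounds at finite times \cite{WL,KGAD,DGD}.

Less is known about the dependence on the number of particles $N$ when the particles interact. Without noise, a $k$-body Hamiltonian gives a QFI of order $T^2N^{2k}$ \cite{Boixo}. Beau and del Campo found the scaling $TN^{2k-l}$ for GHZ states under $l$-body dephasing \cite{Beau}, and Ref.~\cite{DCS} showed that it is an upper bound for adaptive protocols. Czajkowski, Paw{\l}owski and Demkowicz-Dobrza\'nski \cite{CPD} then treated arbitrary mixtures of non-linearities. Their reduced particle number (RPN) method splits the dynamics into $n$-particle subchannels and gives
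\begin{equation}\label{eq:old}
F_Q\le \mathrm{const}\cdot T N^{2k^*-l^*},\qquad 2k^*-l^*=\max_k\,[2k-l^*(k)].
\end{equation}
Here $l^*(k)$ is the largest $l$ such that the $k$-body part of the Hamiltonian lies in the span generated by noise processes involving at least $l$ particles. Subsequent many-body studies have addressed collective dephasing \cite{RV}, Hamiltonians outside the Lindblad span \cite{AZ}, and estimation of the noise itself \cite{Brady}.

Equation~\eqref{eq:old} is only an upper bound. Its coefficient can decrease with $n$ \cite{CPD}, and to our knowledge neither the limiting coefficient nor the general attainability of the exponent has been established. The theorem of Ref.~\cite{ZJ} does not settle these questions. It gives the optimal rate as the value of a program on the full $N$-particle space, and it does not say how long one must wait for this rate as $N$ grows.

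In this paper we answer both questions. For the many-body models of Ref.~\cite{CPD} we prove that the optimal QFI obeys
\begin{equation}\label{eq:law}
F_Q\asymp\sum_k\frac{T^2N^{2k}}{1+TN^{l^*(k)}}
\end{equation}
for all large $N$ and all $T>0$, where $\asymp$ denotes equality up to a factor bounded above and below independently of $N$ and $T$. If the Hamiltonian is in the Lindblad span, we prove moreover that
\begin{equation}\label{eq:intro2}
F_Q=T\bar f\,\big[1+O(N^{-1})+O\big((NT)^{-1/3}\big)\big],
\end{equation}
where $\bar f$ is given by a mean-field problem whose size does not depend on $N$. The RPN bounds converge to $\bar f$ at the rate $1/n$. Both results extend to noise rates with an arbitrary dependence on $N$, as is needed for trapped gases.

Section~\ref{sec:model} defines the model and recalls the known bounds. Section~\ref{sec:finite} constructs the finite-time protocol that we use for all lower bounds. Section~\ref{sec:mf} derives Eqs.~\eqref{eq:law} and \eqref{eq:intro2}, solves an example and treats collective noise. Section~\ref{sec:loss} solves the interferometric model with single- and two-body losses, and Section~\ref{sec:concl} concludes.

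\section{Metrological model}\label{sec:model}

We estimate $\omega$ in the master equation
\begin{equation}
\frac{d\rho}{dt}=-i\omega[H,\rho]+\sum_{j=1}^J\mathcal D[L_j]\rho,\qquad
\mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\},
\end{equation}
on a finite-dimensional space $\mathcal H$. Let $\mathcal E^\omega_t$ be the evolution over time $t$. A protocol consists of $T/t$ uses of $\mathcal E_t^\omega$, separated by arbitrary $\omega$-independent operations on the sensor and noiseless ancillas. To allow for a superselection rule, we require the sensor to enter each step in the range of a projector $P$. Except in Sec.~\ref{sec:loss}, $P=\openone$. We write $F_Q=F_Q(T)$ for the upper limit, as $t\to0$, of the largest QFI of the final state.

Let $\mathsf h=(h_0,\mathbf h,\mathfrak h)$ consist of a real number, a vector in $\mathbb C^J$ and a Hermitian $J\times J$ matrix. With $\mathbf L=(L_1,\dots,L_J)^T$, define
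\begin{equation}\label{eq:ab}
\begin{gathered}
R_j=\mathbf h_j\openone+\sum_{j'}\mathfrak h_{jj'}L_{j'},\qquad \alpha=P\sum_jR_j^\dagger R_jP,\\
\beta=PHP+\beta_0,\qquad \beta_0=P\big(h_0+\mathbf h^\dagger\mathbf L+\mathbf L^\dagger\mathbf h+\mathbf L^\dagger\mathfrak h\mathbf L\big)P .
\end{gathered}
\end{equation}
The operators $\beta_0$ form the Lindblad span. The Hamiltonian in the Lindblad span (HLS) condition says that $\beta=0$ for some $\mathsf h$.

For every $\mathsf h$ one has \cite{WL,KGAD,DGD}
\begin{equation}\label{eq:known}
F_Q\le4\big(\sqrt{T\|\alpha\|}+T\|\beta\|\big)^2 .
\end{equation}
The recursion of Ref.~\cite{KGAD} behind this bound holds for any channel. Applying it to $\mathcal E_t^\omega$ with restricted input gives the version with $P\neq\openone$. We introduce
\begin{equation}
f=4\min_{\mathsf h:\,\beta=0}\|\alpha\|,\qquad
\Phi(\tau)=4\min_{\mathsf h}\big(\|\alpha\|+\tau\|\beta\|^2\big),
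\end{equation}
where $f$ is defined under HLS. Equation~\eqref{eq:known} implies
\begin{equation}\label{eq:upper}
F_Q\le Tf,\qquad F_Q\le2T\Phi(T).
\end{equation}
Both minimizations are convex. Hence $\mathsf h$ may be averaged over any symmetry group of the model, which we will do repeatedly.

\section{Attaining the bound in finite time}\label{sec:finite}

To take $N\to\infty$ at fixed $T$ we need a lower bound whose constants do not depend on the system. We show that for every $T>0$ and $0<\delta<1$,
\begin{equation}\label{eq:lower}
F_Q\ge(1-\delta)\,T\,\Phi(\tau),\qquad \tau=\delta^2T/\pi^2 .
\end{equation}
The construction is a quantitative version of that of Zhou and Jiang \cite{ZJ}, from whom we take the idea of code states that are perturbations of a dual optimal state. We combine it with Uhlmann's recovery \cite{Uhlmann} and with a sine-shaped probe, familiar from phase estimation \cite{BW,Knysh}.

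\subsection{Code states and recovery}

Assume $\Phi(\tau)>0$. Write $\|\alpha\|=\max_\rho\Tr\rho\alpha$ and $\tau\|\beta\|^2=\max_X(2\Tr X\beta-\|X\|_1^2/\tau)$, where $\rho$ is a state and $X$ is Hermitian, both on the range of $P$. The minimum defining $\Phi$ is attained, so $X$ may be confined to a large ball without changing it. The minimax theorem then gives $\rho$ and $X$ such that
\begin{equation}
\Tr\rho\alpha+2\Tr X\beta-\|X\|_1^2/\tau\ge\Phi(\tau)/4\quad\text{for all }\mathsf h .
\end{equation}
Since $h_0$ is free, $\Tr X=0$, and the choice $\mathsf h=0$ shows that $X\ne0$. Put $s=\Tr XH$ and $g=\sup_{\mathsf h}(2\Tr X\beta_0-\Tr\rho\alpha)\ge0$. Replacing $\mathsf h$ by $-\mathsf h$ and optimizing gives
\begin{equation}\label{eq:dual}
\frac{\Phi(\tau)}4\le2s-g-\frac{\|X\|_1^2}{\tau}\le\frac{s^2}{g+\|X\|_1^2/\tau}.
\end{equation}
With $\epsilon=\delta/\|X\|_1$, consider the states
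\begin{equation}
\rho_u=(1-\delta)\rho+\epsilon|X|+uX,\qquad |u|<\epsilon .
\end{equation}
They have a common support and satisfy $\rho_u\ge(1-\delta)\rho$. Let $\psi_u\in\mathcal H\otimes\mathcal H$ purify $\rho_u$.

Introduce an auxiliary space with basis $\ket0,\dots,\ket J$, and set $K=\openone\otimes\ket0+\sqrt t\sum_jL_j\otimes\ket j$. The unnormalized vector $\chi_u=K\psi_u$ purifies $\mathcal C(\rho_u)$, where $\mathcal C(Y)=\Tr_{\mathcal H}KYK^\dagger$. Write any Hermitian $\Lambda$ on the auxiliary space as $\Lambda_{j0}=\sqrt t\,\mathbf h_j$, $\Lambda_{jj'}=\mathfrak h_{jj'}$ for $j,j'\geq1$. Then $\Tr\Lambda\mathcal C(X)=t\,\Tr X\beta_0$, because $\Tr X=0$. Dropping the zeroth row of $\Lambda K$ gives $\Tr\Lambda^2\mathcal C(\rho_u)\ge t\,\Tr\rho_u\alpha$. Therefore
\begin{equation}\label{eq:sld}
2\Tr\Lambda\mathcal C(X)-\Tr\Lambda^2\mathcal C(\rho_u)\le tg',\qquad g'=g/(1-\delta).
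\end{equation}

Let $\Lambda_u$ solve $\mathcal C(X)=\frac12\{\Lambda_u,\mathcal C(\rho_u)\}$ on the common support of the operators $\mathcal C(\rho_u)$. It is smooth in $u$, and Eq.~\eqref{eq:sld} gives $\Tr\Lambda_u^2\mathcal C(\rho_u)\le tg'$. The equation $\partial_u\chi=\frac12\Lambda_u\chi$ thus transports a purification along the family $\mathcal C(\rho_u)$ with speed at most $\sqrt{tg'}/2$. Purifications of the same operator differ by a unitary on $\mathcal H\otimes\mathcal H$. So, if $U$ is the unitary on that space which maximizes $\mathrm{Re}\bra{\chi_v}U\ket{\chi_u}$, then
\begin{equation}\label{eq:uhl}
\bra{\chi_v}U\ket{\chi_u}\ge0,\qquad\|U\chi_u-\chi_v\|^2\le tg'(u-v)^2/4 .
\end{equation}

\subsection{The protocol}

Fix an integer $M\geq2$, and put $\Delta=2\epsilon/(M+1)$ and $u_m=-\epsilon+m\Delta$ for $m=1,\dots,M$. We abbreviate $\psi_{u_m}$ to $\psi_m$, and similarly for $\chi$ and $\rho$. Let $U_m$ be the unitary of Eq.~\eqref{eq:uhl} for $u=u_{m+1}$ and $v=u_m$, and define $W_1=\openone$, $W_{m+1}=W_mU_m$.

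An ancillary pointer starts in the state $\sum_m\phi_m\ket m$ with $\phi_m\propto\sin[\pi m/(M+1)]$, for which $\sum_m\phi_m\phi_{m+1}=\cos[\pi/(M+1)]$. In each step, coherently controlled on $m$, we prepare the sensor and a fresh ancilla in $\psi_m$, let the sensor evolve, and apply $W_m$. Then we discard their state. One step multiplies the pointer matrix element $\varrho_{m+1,m}$ by
\begin{equation}
\xi_m=\Tr\big[U_m\,\mathcal E_t^\omega(\ket{\psi_{m+1}}\bra{\psi_m})\big].
\end{equation}

Equation~\eqref{eq:uhl} implies $U_m\psi_{m+1}=\psi_m+O(\sqrt t)$. Expanding $\mathcal E_t^\omega$ to first order, with $G=\sum_jL_j^\dagger L_j$, we get
\begin{align}
\xi_m&=\bra{\chi_m}U_m\ket{\chi_{m+1}}-\tfrac t2\Tr(\rho_m+\rho_{m+1})G-i\omega t\,\Tr(\rho_{m+1}-\rho_m)H+O(t^{3/2})\nonumber\\
&=1-\tfrac12\|U_m\chi_{m+1}-\chi_m\|^2-i\omega ts\Delta+O(t^{3/2}),
\end{align}
where we used $\|\chi_m\|^2=1+t\,\Tr\rho_mG$. In the same way, $\partial_\omega\xi_m=-its\Delta+O(t^{3/2})$. After $T/t$ steps, up to errors $O(\sqrt t)$,
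\begin{equation}
\varrho_{m+1,m}=\phi_m\phi_{m+1}\eta_me^{-i\omega Ts\Delta},\qquad
\partial_\omega\varrho_{m+1,m}=-iTs\Delta\,\varrho_{m+1,m},\qquad
e^{-Tg'\Delta^2/8}\le\eta_m\le1 .
\end{equation}

Add an empty level $m=0$ and let $S=e^{i\omega Ts\Delta}\sum_m\ket m\bra{m+1}$ be the cyclic shift, with $\omega$ frozen at the working point. The observable $O=(S-S^\dagger)/2i$ satisfies $O^2\le2-S-S^\dagger$. Put $c=\sum_m\phi_m\phi_{m+1}\eta_m$, so that $c\ge c_0=e^{-Tg'\Delta^2/8}\cos(\pi\Delta/2\epsilon)$. The QFI of $\varrho$ is at least $(\Tr\,O\partial_\omega\varrho)^2/\Tr\varrho O^2$. Taking $t\to0$ and then $M\to\infty$, we find
\begin{equation}
F_Q\ge\frac{T^2s^2\Delta^2c_0^2}{2(1-c_0)}\;\longrightarrow\;\frac{4T^2s^2}{Tg'+\pi^2/\epsilon^2}=\frac{4Ts^2}{g'+\|X\|_1^2/\tau}.
\end{equation}
Together with Eq.~\eqref{eq:dual} this proves Eq.~\eqref{eq:lower}.

We will use two consequences. First, $\Phi(\lambda\tau)\ge\lambda\Phi(\tau)$ for $\lambda\le1$, so the choice $\delta=2/3$ gives
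\begin{equation}\label{eq:sandwich}
\frac{4}{27\pi^2}\,T\Phi(T)\le F_Q\le2T\Phi(T).
\end{equation}
Second, assume HLS. Suppose that for every $\tau$ the operator $\beta$ of some minimizer of $\Phi(\tau)$ can be cancelled by adding a correction $\mathsf h'$ with $\|\alpha(\mathsf h')\|\le\tau_*\|\beta\|^2$. Since $\|\alpha\|^{1/2}$ is a seminorm in $\mathsf h$, we have $\sqrt{f/4}\le\|\alpha\|^{1/2}+\sqrt{\tau_*}\|\beta\|$. The Cauchy--Schwarz inequality gives $f\le(1+\tau_*/\tau)\Phi(\tau)$. Choosing $\delta=(\pi^2\tau_*/T)^{1/3}$ in Eq.~\eqref{eq:lower} yields
\begin{equation}\label{eq:rate}
Tf\big[1-2(\pi^2\tau_*/T)^{1/3}\big]\le F_Q\le Tf ,
\end{equation}
the lower bound being trivial if $\delta\ge1$.

\section{Exact precision limits via the mean-field reduction}\label{sec:mf}

We now consider $N$ distinguishable $d$-level particles with
\begin{equation}\label{eq:many}
H=\sum_{k\le k_{\max}}\sum_{|\nu|=k}H^{(k)}_\nu,\qquad
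\mathcal L=\sum_{a=1}^A\gamma_a\sum_{\mathbf i}\mathcal D[L_{a,\mathbf i}].
\end{equation}
Here $\nu$ runs over subsets of particles, and $H^{(k)}$ is symmetric in its $k$ particles. The fixed operator $L_a$ acts on $l_a\ge1$ particles, and $\mathbf i$ runs over ordered $l_a$-tuples of distinct particles. This is the general model of Ref.~\cite{CPD}, because a symmetric dissipator on an $l$-element subset is an average over the orderings of that subset.

We write $(N)_l=N!/(N-l)!$ and call $\Gamma_a=\gamma_a(N)_{l_a}>0$ the total rate of the family $a$. We assume $N\ge n_0=\max(k_{\max},2\max_al_a)$. Below, $C$ denotes constants that depend only on $d$, $n_0$ and the list of operators $L_a$. They do not depend on $N$, $T$, the rates or the $H^{(k)}$.

\subsection{Symbols of few-body operators}

Call an operator $R$ \emph{$l$-marked} if it is the average of a kernel $\tilde R$, acting on the first $n_0$ particles, over all permutations of the particles $l+1,\dots,N$. Let $R_{\mathbf i}$ be its copy with the $l$ marked particles placed at $\mathbf i$. For a single-particle density matrix $\sigma$, define the \emph{symbol} of $R$ and its size by
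\begin{equation}
r(\sigma)=\Tr_{l+1,\dots,N}\big[R\,(\openone\otimes\sigma^{\otimes(N-l)})\big],\qquad
|r|_\sigma^2=\Tr\big[\sigma^{\otimes l}r(\sigma)^\dagger r(\sigma)\big],\qquad |r|=\max_\sigma|r|_\sigma .
\end{equation}
The symbol depends on the kernel but not on $N$.

We take $\tilde R$ symmetric in its unmarked particles. The operators $\sigma^{\otimes m}$ with $\sigma$ of full rank span all permutationally invariant operators on $m$ particles. Hence $|r|=0$ implies $\tilde R=0$. Norms on a finite-dimensional space are equivalent, so
\begin{equation}\label{eq:kernel}
\|R\|\le\|\tilde R\|\le C|r| .
\end{equation}

We claim that for any $l_a$-marked operators $R_a$ and any positive weights $\Gamma_a$,
\begin{equation}\label{eq:symbol}
\bar\alpha\le\Big\|\sum_a\frac1{\Gamma_a(N)_{l_a}}\sum_{\mathbf i}R_{a,\mathbf i}^\dagger R_{a,\mathbf i}\Big\|\le\Big(1+\frac CN\Big)\bar\alpha,\qquad
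\bar\alpha=\max_\sigma\sum_a\frac{|r_a|_\sigma^2}{\Gamma_a}.
\end{equation}
The use of product states for such norms is standard in mean-field theory \cite{RW}. We need the error to be relative and uniform in the weights.

For the lower bound, evaluate the operator in $\sigma^{\otimes N}$. The map $R\mapsto r(\sigma)$ is unital and completely positive, so the Kadison--Schwarz inequality gives $\Tr\,\sigma^{\otimes N}R^\dagger R\ge|r|_\sigma^2$.

For the upper bound we may assume $N\ge2n_0$, since otherwise Eq.~\eqref{eq:kernel} suffices. The norm equals $\sum_a\Tr(\rho R_a^\dagger R_a)/\Gamma_a$ for some permutationally invariant state $\rho$. Each $R_a^\dagger R_a$ is an average over two independent placements of the unmarked particles of the kernel. They overlap with probability at most $2n_0^2/N$. All disjoint placements have the same expectation value, which involves at most $2n_0$ particles and equals $|r_a|^2_\sigma$ in the state $\sigma^{\otimes 2n_0}$. By the quantum de Finetti theorem \cite{CKMR}, the $m$-particle marginal of $\rho$ is within $4d^2m/N$ in trace norm of a mixture $\int\sigma^{\otimes m}d\mu(\sigma)$. Taking $m=2n_0$, we obtain
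\begin{equation}
\Tr\rho R_a^\dagger R_a\le\int|r_a|_\sigma^2\,d\mu(\sigma)+\frac CN\|\tilde R_a\|^2
\end{equation}
with the same $\mu$ for all $a$. Equation~\eqref{eq:kernel} and $|r_a|^2/\Gamma_a\le\bar\alpha$ now give Eq.~\eqref{eq:symbol}.

\subsection{The mean-field formula and the accuracy of the RPN bounds}

We average $\mathsf h$ over permutations of the particles. Then $\mathbf h_{a\mathbf i}$ depends only on $a$, and $\mathfrak h_{a\mathbf i,b\mathbf j}$ depends only on $a$, $b$ and the overlap pattern $\pi=\{(p,q):i_p=j_q\}$. There are $(N)_{l_a+l_b-|\pi|}$ pairs of tuples with a given pattern. We therefore set
\begin{equation}\label{eq:w}
h_0=w_0,\qquad\mathbf h_{a\mathbf i}=\frac{w_a}{\sqrt{\gamma_a}\,(N)_{l_a}},\qquad
\mathfrak h_{a\mathbf i,b\mathbf j}=\frac{w_{ab\pi}}{\sqrt{\gamma_a\gamma_b}\,(N)_{l_a+l_b-|\pi|}},
\end{equation}
with $w_0$ real and $w_{ba\pi^{-1}}=w_{ab\pi}^*$. The number of variables $w$ does not depend on $N$.

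Let $L_b^\pi(\sigma)$ be the operator on $l_a$ particles obtained from $L_b$ by placing its $q$th slot on particle $p$ whenever $(p,q)\in\pi$, and averaging its other slots in the state $\sigma$. Substituting Eq.~\eqref{eq:w} into Eq.~\eqref{eq:ab}, we see that $\alpha$ is exactly the operator in Eq.~\eqref{eq:symbol}, with symbols
\begin{equation}
r_a(\sigma)=w_a+\sum_{b,\pi}w_{ab\pi}L_b^\pi(\sigma).
\end{equation}
The operator $\beta$ is $0$-marked. Its symbol is $E+v_w$, where
\begin{equation}
\begin{gathered}
E(\sigma)=\sum_k\binom NkE_k(\sigma),\qquad E_k(\sigma)=\Tr\,\sigma^{\otimes k}H^{(k)},\\
v_w(\sigma)=w_0+\sum_a\Tr\,\sigma^{\otimes l_a}\big[w_a^*L_a+L_a^\dagger r_a(\sigma)\big].
\end{gathered}
\end{equation}
Neither $r_a$ nor $v_w$ involves $N$ or the rates. Since a symbol determines its operator, $\beta=0$ holds exactly when $v_w=-E$. We are thus led to the mean-field problems
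\begin{equation}\label{eq:fbar}
\boxed{\;\bar f=4\min_{w:\,v_w=-E}\ \max_\sigma\ \sum_a\frac{|r_a|_\sigma^2}{\Gamma_a}\;}\qquad
\bar\Phi(\tau)=4\min_w\big[\bar\alpha(w)+\tau|E+v_w|^2\big].
\end{equation}
They are convex, and $N$ enters them only through $E$ and $\Gamma_a$. Applying Eq.~\eqref{eq:symbol} to $\alpha$ and to $\beta^\dagger\beta$ gives
\begin{equation}\label{eq:mf}
\bar f\le f\le(1+C/N)\bar f,\qquad\bar\Phi\le\Phi\le(1+C/N)\bar\Phi .
\end{equation}

Assume HLS. The linear map $w\mapsto v_w$ has a fixed right inverse on its range. So any invariant $\beta$ is cancelled by some $w'$ with all $|r_a(w')|\le C\|\beta\|$, and Eq.~\eqref{eq:rate} applies with $\tau_*=C/\Gamma_{\min}$, where $\Gamma_{\min}=\min_a\Gamma_a$. We conclude that for all $N\ge n_0$, all $T>0$ and all rates,
\begin{equation}\label{eq:main}
\boxed{\;T\bar f\,\Big[1-\frac{C}{(\Gamma_{\min}T)^{1/3}}\Big]\le F_Q\le T\bar f\,\Big[1+\frac CN\Big].\;}
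\end{equation}
For fixed rates $\Gamma_{\min}$ grows at least linearly with $N$, which gives Eq.~\eqref{eq:intro2}.

The RPN bound of Ref.~\cite{CPD} reads $f\le f_n^{\rm RPN}$. Here $f_n^{\rm RPN}$ is $\binom Nn$ times the value of $f$ for an $n$-particle model in which every $m$-body term of the generator is divided by $\binom Nn\binom nm/\binom Nm$. That model has the energy symbol $E/\binom Nn$ and total rates $\Gamma_a/\binom Nn$. Multiplying $E$ and all $\Gamma_a$ by a common factor multiplies $f$ by the same factor. Hence $f_n^{\rm RPN}$ is the value of $f$ for $n$ particles with the \emph{same} $E$ and $\Gamma_a$ as the original system. Equation~\eqref{eq:mf} for $n$ particles gives
\begin{equation}\label{eq:rpn}
\bar f\le f\le f_n^{\rm RPN}\le(1+C/n)\bar f,\qquad n_0\le n\le N .
\end{equation}
The $n$-particle semidefinite program therefore finds the attainable rate with relative error $O(1/n)$, uniformly in $N$ and in the rates.

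\subsection{Scaling with particle number and time}

We no longer assume HLS. Order the families so that $\Gamma_1\ge\dots\ge\Gamma_A$, and put $\Gamma_{A+1}=0$. Let $V_j$ be the space of functions $v_w$ for which $w$ involves only the families $1,\dots,j$. These are the symbols of the invariant part of the Lindblad span of the $j$ strongest families, and $V_0$ consists of the constants. Let $D_j=\min_{v\in V_j}|E-v|$. We show that
\begin{equation}\label{eq:general}
\boxed{\;C^{-1}\max_{0\le j\le A}\frac{T^2D_j^2}{1+T\Gamma_{j+1}}\le F_Q\le C\max_{0\le j\le A}\frac{T^2D_j^2}{1+T\Gamma_{j+1}}.\;}
\end{equation}
By Eqs.~\eqref{eq:sandwich} and \eqref{eq:mf} it suffices to estimate $\bar\Phi(T)$. There are finitely many orderings of the families, so the constants below may depend on the ordering.

\emph{Lower bound.} The difficulty is that cross terms between strong and weak families might cancel part of $H$ without paying the price $1/\Gamma_a$ of the weak family. We exclude this by proving that
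\begin{equation}\label{eq:key}
r_a=0\ \text{ for all }a>j\quad\Longrightarrow\quad v_w\in V_j .
\end{equation}
The statement does not involve $N$ or the rates, so take $N=n_0$ and $\gamma_a=1$. Write $\beta_0=\hat{\mathbf L}^\dagger\hat{\mathfrak h}\hat{\mathbf L}$, where $\hat{\mathbf L}=(\openone,\mathbf L)$ and $\hat{\mathfrak h}$ is the Hermitian matrix with blocks $h_0$, $\mathbf h$, $\mathfrak h$. Let $\mathcal K$ be the span of the numerical vectors $\bra x\hat{\mathbf L}\ket y$. Let $Q$ project onto the coordinates belonging to the identity and to the families $a\le j$.

The hypothesis says that $R_{a,\mathbf i}=0$ for $a>j$, that is, $(1-Q)\hat{\mathfrak h}\mathcal K=0$. The form $\mathbf u^\dagger\hat{\mathfrak h}\mathbf u'$ on $\mathcal K$ therefore vanishes when $Q\mathbf u=0$. By Hermiticity it also vanishes when $Q\mathbf u'=0$. So it equals $(Q\mathbf u)^\dagger\mathfrak g\,(Q\mathbf u')$ for some Hermitian $\mathfrak g$, and $\beta_0=(Q\hat{\mathbf L})^\dagger\mathfrak g\,(Q\hat{\mathbf L})$. Averaging $\mathfrak g$ over permutations proves Eq.~\eqref{eq:key}.

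Both $\mathrm{dist}(v_w,V_j)$ and $\sum_{a>j}|r_a|$ are seminorms on the finite-dimensional space of $w$. By Eq.~\eqref{eq:key} the first vanishes whenever the second does, so it is at most $C$ times the second. For $a>j$ we have $|r_a|^2\le\Gamma_{j+1}\bar\alpha(w)$. Thus, for every $w$,
\begin{equation}
D_j^2\le\Big(|E+v_w|+C\sqrt{\Gamma_{j+1}\bar\alpha(w)}\Big)^2\le C'\big(T^{-1}+\Gamma_{j+1}\big)\big[\bar\alpha(w)+T|E+v_w|^2\big].
\end{equation}
Minimizing over $w$ gives the lower bound in Eq.~\eqref{eq:general}.

\emph{Upper bound.} Choose $p_j\in V_j$ with $|E-p_j|=D_j$. The difference $p_j-p_{j-1}$ lies in $V_j$ and has norm at most $2D_{j-1}$. It is cancelled by some $w^{(j)}$ that involves only the first $j$ families and has $|r_a|\le CD_{j-1}$. For this choice $r_a=0$ when $a>j$, so $\bar\alpha(w^{(j)})\le CD_{j-1}^2/\Gamma_j$. Let $j_0$ be the number of families with $T\Gamma_j\ge1$. Adding $w^{(1)},\dots,w^{(j_0)}$ and the constant $-p_0$, we get
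\begin{equation}
\bar\Phi(T)\le C\Big(\sum_{j=1}^{j_0}\frac{D_{j-1}^2}{\Gamma_j}+TD_{j_0}^2\Big)\le2C\sum_{j=0}^{j_0}\frac{TD_j^2}{1+T\Gamma_{j+1}},
\end{equation}
which completes the proof of Eq.~\eqref{eq:general}.

Now let the $\gamma_a$ and $H^{(k)}$ be fixed and let $N$ be large. Then $\Gamma_a\asymp N^{l_a}$, so the families are ordered by decreasing $l_a$. Moreover $D_j\asymp N^k$, where $k$ is the largest index with $E_k\notin V_j$, and $D_j=0$ if there is none. For a given $k$, the last $j$ with $E_k\notin V_j$ is either $j=A$ or has $l_{j+1}=l^*(k)$, with $l^*(k)$ as in Eq.~\eqref{eq:old}. Equation~\eqref{eq:general} thus becomes Eq.~\eqref{eq:law}. In that formula we omit terms with constant $E_k$, and we read $N^{l^*(k)}$ as zero if $E_k\notin V_A$.

In particular, if every $E_k$ lies in $V_A$, then $F_Q\asymp TN^{2k^*-l^*}$ for all $T\ge1/N$. The RPN exponent is always attained. The contribution of each Hamiltonian term changes from quadratic to linear in $T$ at its own time $T\asymp N^{-l^*(k)}$.

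\subsection{Example: many-body dephasing}

Take qubits with $H^{(k)}=Z^{\otimes k}$ and a noise operator $\sqrt\gamma Z^{\otimes l}$ on every $l$-element subset, as in Ref.~\cite{Beau}. Let $l$ be odd and $k$ even, with $2\le k\le2l$. With $z=\Tr\sigma Z$ and $B=\binom Nk$, we have $E=Bz^k$, $\Gamma=\gamma\binom Nl$, and
\begin{equation}
v_w=w_0+2\,\mathrm{Re}(w_1)z^l+\sum_{m=0}^l\Omega_mz^{2(l-m)},\qquad \Omega_m=\sum_{|\pi|=m}w_{11\pi}\in\mathbb R .
\end{equation}
The constraint forces $\mathrm{Re}\,w_1=0$, $\Omega_{l-k/2}=-B$, and $\Omega_m=0$ for the other $m<l$. At $z=0$ we find $|r|_\sigma^2\ge \Omega_l^2$, and at $z=1$ we find $|r|^2_\sigma\ge(\Omega_l-B)^2$. Hence $|r|^2\ge B^2/4$. The admissible choice
\begin{equation}
r=-Bz^{k/2}Z_1\cdots Z_{l-k/2}+\tfrac12BZ_1\cdots Z_l
\end{equation}
has $|r|_\sigma^2=B^2/4$ for every $\sigma$. For fixed $T$ and $N\to\infty$ we therefore have
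\begin{equation}
F_Q\simeq T\bar f=\frac{T}{\gamma}\binom Nk^2\Big/\binom Nl .
\end{equation}

For $k=2$ and $l=1$ we can also evaluate the RPN bounds. Put $\bar Z=\frac1n\sum_iZ_i$, $B'=Bn/(n-1)$ and $y=\Omega_1+B/(n-1)$. In the $n$-particle model the marked operators are $w_1-B'\bar Z+yZ_i$, so
\begin{equation}
\Gamma\alpha=|w_1|^2+y^2+(B'^2-2B'y)\bar Z^2 .
\end{equation}
For even $n$ the spectrum of $\bar Z^2$ contains $0$ and $1$. The smallest norm is then $B'^2/4$, which gives $f_n^{\rm RPN}=\bar f\,n^2/(n-1)^2$. The order $1/n$ in Eq.~\eqref{eq:rpn} is thus sharp. At large $N$ the two-particle RPN bound is four times the attainable rate $N^3/4\gamma$.

\subsection{Collective noise}

Collective noise operators, such as the total spin components $J_x$, $J_y$, $J_z$, are not of the form \eqref{eq:many}. To include them, let each $L_a$ be an arbitrary $l_a$-marked operator with $l_a\ge0$ and a kernel of fixed size. Let the rates and the entries of all kernels, including that of $H$, be rational functions of $N$.

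The parametrization \eqref{eq:w} still applies. After enlarging $n_0$, the operators $R_a$ and $\beta$ are still marked, so Eq.~\eqref{eq:symbol} still determines $\|\alpha\|$ and $\|\beta\|$ with relative error $O(1/N)$. The only change is that the symbols are now affine functions of $w$ with coefficients rational in $N$, which come from counting overlaps.

By equivalence of norms, $\Phi(T)$ is comparable to the minimum of a sum of squares of these affine functions, with weights $1/\Gamma_a$ or $T$. Discard the variables whose columns are linearly dependent on the others over the field of rational functions. For large $N$ the least-squares minimum is then a ratio of two Gram determinants. By the Cauchy--Binet formula, each is a polynomial in $T$ whose coefficients are non-negative rational functions of $N$. Equation~\eqref{eq:sandwich} gives
\begin{equation}
F_Q\asymp T\,\frac{\sum_jT^jN^{p_j}}{\sum_jT^jN^{q_j}}
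\end{equation}
for all large $N$ and all $T$, with finite sums and integers $p_j$, $q_j$. The optimal QFI of every such model is therefore a piecewise power law, whose exponents can be found by linear algebra.

These exponents are no longer fixed by counting bodies. For $H=J_z$, the noise operator $J_z$ gives $f=1$. The pair $J_x,J_y$ cancels $H$ only through its commutator and gives $f=4\|J_x^2+J_y^2\|\simeq N^2$.

\section{Quantum interferometry with single- and two-body losses}\label{sec:loss}

We turn to the two-mode condensate of Ref.~\cite{CPD}. The Hamiltonian is $H=(n_1-n_2)/2$, with $n_i=a_i^\dagger a_i$, and the noise operators are $\sqrt{\gamma_i}\,a_i$ and $\sqrt{\gamma_{ij}}\,a_ia_j$ for $ij=11,12,22$. Lost atoms may be replaced between steps. The superselection rule is imposed by letting $P$ project onto $N\ge2$ atoms. We assume that at least two of the $\gamma_{ij}$ are non-zero.

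Reference~\cite{CPD} gives large-$N$ upper bounds for two-body losses alone, and treats the combined losses by numerical RPN bounds. Here we find the exact rate with all five processes present and show that it is attained.

\subsection{The exact rate}

Phase rotations of the two modes multiply the five noise operators by distinct non-trivial characters. We may therefore take $\mathbf h=0$ and $\mathfrak h$ diagonal. Then $\beta$ is a quadratic polynomial in $n_1$, and
\begin{equation}
\alpha=\sum_{i=1,2}\big[\gamma_i\mathfrak h_i^2n_i+\gamma_{ii}\mathfrak h_{ii}^2n_i(n_i-1)\big]+\gamma_{12}\mathfrak h_{12}^2n_1n_2 .
\end{equation}
The constant $h_0$ can make $\beta$ vanish exactly when its quadratic coefficient is zero and its values at $n_1=0$ and $n_1=N$ agree:
\begin{equation}\label{eq:cons}
\gamma_{11}\mathfrak h_{11}+\gamma_{22}\mathfrak h_{22}-\gamma_{12}\mathfrak h_{12}=0,\qquad
\gamma_2\mathfrak h_2-\gamma_1\mathfrak h_1+(N-1)(\gamma_{22}\mathfrak h_{22}-\gamma_{11}\mathfrak h_{11})=1 .
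\end{equation}

A state enters $\langle\alpha\rangle$ only through $x=\langle n_1\rangle/N$ and $q=\langle n_1n_2\rangle/(N)_2$, since $\langle n_1(n_1-1)\rangle=(N)_2(x-q)$ and $\langle n_2(n_2-1)\rangle=(N)_2(1-x-q)$. The pair $(x,q)$ ranges over the polygon $\Pi_N$ with vertices $\big(n/N,\,n(N-n)/(N)_2\big)$ for $n=0,\dots,N$. By the minimax theorem, $f=4\max_{\Pi_N}\min_{\mathfrak h}\langle\alpha\rangle$. The inner minimum is concave in $(x,q)$, so it suffices to take the supremum over the interior of $\Pi_N$.

Add $(N-1)\zeta$ times the first constraint in Eq.~\eqref{eq:cons} to the second, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}
\frac{N}{\langle\alpha\rangle}\le\frac{\gamma_1}x+\frac{\gamma_2}{1-x}+(N-1)\big[A_1(1-\zeta)^2+A_2(1+\zeta)^2+A_{12}\zeta^2\big],
\end{equation}
where $A_1=\gamma_{11}/(x-q)$, $A_2=\gamma_{22}/(1-x-q)$ and $A_{12}=\gamma_{12}/q$. By Lagrange duality, equality holds for the optimal $\mathfrak h$ and $\zeta$. Minimizing over $\zeta$, we obtain
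\begin{equation}\label{eq:loss}
\frac{4N}{f}=\inf_{(x,q)\in\mathrm{int}\,\Pi_N}\Big[\frac{\gamma_1}x+\frac{\gamma_2}{1-x}+(N-1)\frac{4A_1A_2+A_{12}(A_1+A_2)}{A_1+A_2+A_{12}}\Big].
\end{equation}
This holds for every $N\geq2$, and the rates may depend on $N$, as they do in the Thomas--Fermi regime.

There is a closed form over a wide range of rates. Let $\gamma_{12}>0$ and $\kappa_i=\gamma_i+(N-1)\gamma_{ii}>0$, and put $\Sigma=\sqrt{\kappa_1}+\sqrt{\kappa_2}$. As $q\to0$, the bracket in Eq.~\eqref{eq:loss} tends to $\kappa_1/x+\kappa_2/(1-x)$, so $f\ge4N/\Sigma^2$. Conversely, take $\mathfrak h_1=\mathfrak h_{11}=-1/(\Sigma\sqrt{\kappa_1})$ and $\mathfrak h_2=\mathfrak h_{22}=1/(\Sigma\sqrt{\kappa_2})$, with $\mathfrak h_{12}$ fixed by Eq.~\eqref{eq:cons}. Then $\alpha=N/\Sigma^2$ at both $n_1=0$ and $n_1=N$. This is its maximum whenever $\alpha$ is convex in $n_1$, that is, whenever
\begin{equation}\label{eq:cond}
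\gamma_{12}\Big(\frac{\gamma_{11}}{\kappa_1}+\frac{\gamma_{22}}{\kappa_2}\Big)\ge\Big(\frac{\gamma_{11}}{\sqrt{\kappa_1}}-\frac{\gamma_{22}}{\sqrt{\kappa_2}}\Big)^2 .
\end{equation}
Under this condition,
\begin{equation}\label{eq:closed}
f=\frac{4N}{\Big(\sqrt{\gamma_1+(N-1)\gamma_{11}}+\sqrt{\gamma_2+(N-1)\gamma_{22}}\Big)^2}.
\end{equation}
This formula describes the whole crossover from the single-body bound of Ref.~\cite{DCS} to the two-body bound $4/(\sqrt{\gamma_{11}}+\sqrt{\gamma_{22}})^2$ of Ref.~\cite{CPD}. Condition~\eqref{eq:cond} always holds for symmetric losses. For $\gamma_{22}=0$, the rubidium case considered in Ref.~\cite{CPD}, it reduces to $\gamma_{12}\ge\gamma_{11}$.

\subsection{Attainability under the atom number superselection rule}

The protocol of Sec.~\ref{sec:finite} respects the superselection rule. Its input states contain exactly $N$ atoms. Different numbers of lost atoms correspond to orthogonal states of the auxiliary space, so the overlap in Eq.~\eqref{eq:uhl} involves only the number-conserving blocks of $U$. Hence $U$ can be chosen to conserve the atom number.

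To find $\tau_*$, expand $\beta$ in the three functions $n_1(n_1-1)/(N)_2$, $n_2(n_2-1)/(N)_2$ and $2n_1n_2/(N)_2$, which are non-negative and sum to one. Evaluating at $n_1=N$ and $n_1=0$ bounds the first two coefficients by $\|\beta\|$. At $n_1=\lfloor N/2\rfloor$ the third function is at least $1/2$, which bounds its coefficient by $3\|\beta\|$. Subtracting a constant removes any one of the three terms and leaves coefficients of size at most $4\|\beta\|$.

If two of the rates $\gamma_{ij}$ are at least $\gamma$, these two processes therefore cancel $\beta$ with $\|\alpha\|\le32\|\beta\|^2/[\gamma(N)_2]$. Equation~\eqref{eq:rate} gives
\begin{equation}
Tf\Big[1-\frac{14}{[\gamma N(N-1)T]^{1/3}}\Big]\le F_Q\le Tf .
\end{equation}
The rate \eqref{eq:loss} is thus reached once $T$ greatly exceeds $1/(\gamma N^2)$, which is the time scale between successive two-body collisions.

The solution also shows which states are needed. Take purely two-body losses with $\gamma_{11}=\gamma_{22}$. The choice of $\mathfrak h$ above gives $4\langle\alpha\rangle=f(1-2q)$. The state-dependent bound of Ref.~\cite{DCS} limits the QFI of any given protocol to $4\int_0^T\langle\alpha\rangle_t\,dt$ when $\beta=0$. Coherent and number-squeezed states on the equator of the Bloch sphere have $q\simeq1/4$. A protocol that stays in such states thus reaches at most half of the optimal QFI at large $N$. An optimal protocol must keep $q$ near zero, so that in each branch of the state almost all atoms occupy the same mode.

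\section{Conclusions}\label{sec:concl}

We have turned the RPN upper bound into a two-sided result. For all models of the form \eqref{eq:many}, Eq.~\eqref{eq:general} gives the optimal QFI up to a constant at all times and rates. Under the HLS condition, Eqs.~\eqref{eq:fbar} and \eqref{eq:main} give its exact leading term, and the RPN programs approximate that term with the sharp error $O(1/n)$. For the lossy two-mode interferometer, Eq.~\eqref{eq:loss} gives the attainable rate at every atom number.

These limits refer to local estimation with noiseless ancillas, arbitrarily fast control and, in Sec.~\ref{sec:loss}, replacement of lost atoms. We have not estimated the complexity of the recovery operations. It remains open how much of the optimum survives with collective control only, or when the condensate cannot be refilled.

\end{document}
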